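\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\prf}{{\em Proof}. }
\newcommand{\qed}{\hspace*{\fill}$\Box$}
\newcommand{\kc}{{\cal C}}
\newcommand{\kk}{{\cal K}}
\newcommand{\kx}{{\cal X}}
\newcommand{\ky}{{\cal Y}}
\newcommand{\kz}{{\cal Z}}
\newcommand{\IC}{{\mathbb C}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IZ}{{\mathbb Z}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Def}{{\rm Def}}

\begin{document}
\centerline{\Large\bf Birational hyperk\"ahler manifolds}
\medskip
\centerline{\Large\bf and the uniqueness of Ricci-flat metrics}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
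We give a short proof of Huybrechts' theorem that a birational map of compact
hyperk\"ahler manifolds, projective or not, is the specialization of an
isomorphism between deformations of the two manifolds. The study of exceptional
divisors and rational curves in the original proof is replaced by the
uniqueness of Ricci-flat metrics, that is, by the inequality between the
arithmetic and the geometric mean. We also recover the description of the
closed K\"ahler cone.
\end{abstract}

\section{Introduction}\label{intro}

A birational map between K3 surfaces is an isomorphism. For compact
hyperk\"ahler manifolds of higher dimension this fails, but by a theorem of
Huybrechts \cite[Thm.\ 2.5]{HK} it becomes true after a small deformation:

\bigskip

{\it --- Every birational map $f:X'\dashrightarrow X$ of compact hyperk\"ahler
manifolds extends to a birational map between deformations of $X'$ and $X$
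over a disk which is an isomorphism away from the special fibres.}

\bigskip

Projective cases had been treated in \cite{HB,HI}, and versions for singular
varieties can be found in \cite{BL}. The proof in \cite{HK} has two parts.
First, a twistor construction quoted from \cite[Prop.\ 5.1]{HI}, which rests on
the projectivity criterion \cite{HE}, provides two families with special fibres
$X$ and an auxiliary manifold $Y$. Then $Y$ has to be identified with $X'$.
For this the map between the total spaces is resolved, the exceptional divisors
are sorted by the codimensions of their two images, and those with divisorial
image are excluded by intersecting with suitable rational curves. A variant of
Fujiki's extension criterion \cite{F2}, proved by a further argument with
rational curves, concludes.

In Sect.\ \ref{birat} we prove the theorem without any of this second part.
The point is to keep track of the Ricci-flat K\"ahler form of $Y$ and not only
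of its class. Carried over to $X'$, this form becomes a positive current with
the same class and, generically, the same volume form as a Ricci-flat K\"ahler
form of $X'$. One integration shows that the two forms agree
(Prop.\ \ref{calabi}). So $X'\dashrightarrow Y$ is an isometry, and isometries
extend. The computation is the classical one for Calabi's uniqueness theorem
\cite{Ca}; what seems to be new is its use at this place.

For the first part we keep Huybrechts' twistor construction and the passage to
a limit of graphs, which goes back to Burns and Rapoport \cite{BR}. We prove
what is needed in full (Prop.\ \ref{twistor}), without the projectivity
criterion. Like the original proof, ours relies on the theorems of Yau and of
Demailly and P\u aun. The latter is used once, in Lemma \ref{general}.

The same proposition gives, in Sect.\ \ref{cone}, the result from which
\cite{HK} takes its title:

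\bigskip

{\it --- Inside the closed positive cone, the closed K\"ahler cone of a compact
hyperk\"ahler manifold is defined by the inequalities $\alpha.C\geq0$, where
$C$ runs through the rational curves.}

\bigskip

\noindent
{\bf Notations.} By a compact hyperk\"ahler manifold $X$ we mean an irreducible
holomorphic symplectic manifold. Its dimension is $2n$, and it comes with a
chosen symplectic form $\sigma$. We scale the Beauville--Bogomolov form $q$
so that the classes of $\re\sigma$ and $\im\sigma$ are orthonormal. Their
orthogonal complement is $H^{1,1}(X,\IR)$, on which $q$ has signature
$(1,b_2-3)$ and is given by (see \cite{Be})
\begin{equation}\label{BB}
q(\gamma)=2n\int_X\gamma^2(\sigma\bar\sigma)^{n-1}\Big/
\int_X(\sigma\bar\sigma)^n .
\end{equation}
We write $\kk_X$ for the K\"ahler cone and $\kc_X$ for the component of
$\{q>0\}\subset H^{1,1}(X,\IR)$ containing it. A class is {\it very general}
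if it avoids a certain countable union of proper linear subspaces.
`Birational' stands for `bimeromorphic', and Zariski open sets are complements
of closed analytic subsets. If $X'\stackrel{p'}{\leftarrow}Z\stackrel{p}{\to}X$
resolves a birational map $f:X'\dashrightarrow X$, then $f^*=p'_*p^*$ acts
compatibly on $H^{1,1}$ and on closed positive $(1,1)$-currents, which are
pulled back by means of their local potentials.

\bigskip

\noindent
{\bf Results used.} Apart from resolution of singularities and basic complex
analytic geometry, we quote the following four facts.

\smallskip

\noindent
(A) {\it Local Torelli theorem} \cite{Be}. The period map identifies the base
$\Def(X)$ of the universal deformation with an open subset of
$Q=\{[u]\in\IP H^2(X,\IC)\mid q(u)=0,\ q(u,\bar u)>0\}$.

\smallskip

\noindent
(B) {\it Ricci-flat metrics and twistor families} \cite{Y,Be,HKLR}.
A K\"ahler class $\alpha$ with $q(\alpha)=1$ contains a K\"ahler form $\omega$
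such that $\re\sigma,\im\sigma,\omega$ are the three K\"ahler forms of a
hyperk\"ahler metric. In particular,
$$\omega^{2n}=(\re\sigma)^{2n}.$$
Let $W\subset H^2(X,\IR)$ be the oriented three-space with basis
$[\re\sigma],[\im\sigma],\alpha$. The complex structures of this metric form a
smooth proper family of compact hyperk\"ahler manifolds over the conic
$Q\cap\IP(W_\IC)$, whose period map is the inclusion. For every oriented
orthonormal basis $a,b,c$ of $W$, the class $c$ is K\"ahler on the fibre over
$[a+ib]$.

\smallskip

\noindent
(C) {\it Cycle spaces} \cite{Ba,F1}, cf.\ \cite[Sect.\ 5]{DP}. In a smooth
proper family of K\"ahler manifolds over a disk, the effective cycles of given
dimension in the fibres are parametrized by a reduced complex space. Each of
its irreducible components is proper over the disk, and the homology class of
the cycles is constant along it.

\smallskip

\noindent
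(D) {\it The Demailly--P\u aun theorem} \cite[Thm.\ 0.1]{DP}. The K\"ahler cone
of a compact K\"ahler manifold is a connected component of the set of real
$(1,1)$-classes $\gamma$ with $\int_A\gamma^{\dim A}>0$ for all irreducible
analytic subsets $A$.

\section{Birational hyperk\"ahler manifolds}\label{birat}

We begin with the criterion that will recognize a birational map as an
isomorphism. Note that it allows the current $T$ to carry mass outside $V$.
This is why no exceptional divisors will have to be examined.

\begin{proposition}\label{calabi}---
Let $h:X'\dashrightarrow Y$ be a birational map of compact connected manifolds
of dimension $N$ with K\"ahler forms $\omega'$ and $\omega_Y$. Suppose that the
class $[\omega']$ contains a closed positive $(1,1)$-current $T$ such that
$$T=h^*\omega_Y\qquad\mbox{and}\qquad(h^*\omega_Y)^N={\omega'}^N$$
on a dense Zariski open set $V\subset X'$. Then $h$ is an isomorphism.
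\end{proposition}

\prf Shrink $V$ so that $h$ maps it isomorphically onto a Zariski open subset
of $Y$. On $V$ the eigenvalues $\lambda_1,\ldots,\lambda_N>0$ of $h^*\omega_Y$
with respect to $\omega'$ have product one. Since $T\wedge{\omega'}^{N-1}$ is a
positive measure,
$$\int_{X'}{\omega'}^N=\int_{X'}T\wedge{\omega'}^{N-1}
\geq\int_V\frac{\lambda_1+\cdots+\lambda_N}{N}\,{\omega'}^N
\geq\int_V{\omega'}^N=\int_{X'}{\omega'}^N .$$
Thus the arithmetic and the geometric mean of the $\lambda_i$ agree. So all
$\lambda_i$ equal one, and $h:V\to h(V)$ is a Riemannian isometry.

A proper analytic subset has real codimension at least two, so removing it does
not change the distances between the remaining points. Hence $X'$ and $Y$ are
the metric completions of $V$ and $h(V)$, and $h$ extends to a homeomorphism.
By Riemann's extension theorem it is biholomorphic.\qed

\bigskip

The next lemma is standard (cf.\ \cite[Lemma 2.6]{HI}). We include the short
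proof.

\begin{lemma}\label{isometry}---
Let $f:X'\dashrightarrow X$ be a birational map of compact hyperk\"ahler
manifolds. Then $\sigma':=f^*\sigma$ is a symplectic form on $X'$. With this
choice, $f^*:H^{1,1}(X,\IR)\to H^{1,1}(X',\IR)$ is a bijective isometry and
maps $\kc_X$ onto $\kc_{X'}$.
\end{lemma}

\prf The map $f$ is defined outside a set of codimension at least two. So
$f^*\sigma$ extends to a non-zero holomorphic two-form, which must be
symplectic. Hence $f$ is \'etale wherever it is defined, and so is $f^{-1}$.
Therefore $f$ identifies open sets $U'\subset X'$ and $U\subset X$ with
complements of codimension at least two, and $f^*$ is bijective.

Let $X'\stackrel{p'}{\leftarrow}Z\stackrel{p}{\to}X$ be a resolution which is
an isomorphism over $U$. Put $\tau=p^*(\sigma\bar\sigma)^{n-1}
={p'}^*(\sigma'\bar\sigma')^{n-1}$ and $\gamma'=f^*\gamma$. The class
$p^*\gamma-{p'}^*\gamma'$ is a combination of divisors whose images in $X$ and
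in $X'$ have dimension at most $2n-2$. Both $p^*\gamma\cdot\tau$ and
${p'}^*\gamma'\cdot\tau$ have integral zero over such a divisor. Thus
$\int_Z(p^*\gamma-{p'}^*\gamma')(p^*\gamma+{p'}^*\gamma')\tau=0$, and
(\ref{BB}) gives $q(\gamma)=q(\gamma')$. Finally, if $\gamma$ is K\"ahler, then
$\gamma'$ contains a positive current. By (\ref{BB}) it pairs non-negatively
with $\kk_{X'}$, so it lies in $\kc_{X'}$.\qed

\bigskip

From now on $X$ is a compact hyperk\"ahler manifold and $[\sigma]=x+iy$.
By \cite[Cor.\ 1]{HE} the K\"ahler cone of a very general deformation of $X$ is
the whole positive cone. We need this for deformations that keep $x$ fixed.
There the underlying invariance argument, which goes back to Fujiki \cite{F3},
becomes linear algebra.

\begin{lemma}\label{general}---
Let $z$ be a very general element of $x^\perp\subset H^2(X,\IR)$ with $q(z)=1$
and $[x+iz]\in\Def(X)$. Then the corresponding deformation $X_z$ satisfies
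$\kk_{X_z}=\kc_{X_z}$.
\end{lemma}

\prf For $w\in x^\perp$ consider the vector field
$\rho_w(\gamma)=q(\gamma,x)w-q(\gamma,w)x$ on $H^2(X,\IR)$. It depends linearly
on $w$, and for $q(w)=1$ it generates the rotations in the plane
$\langle x,w\rangle$. For $v\in H_{2d}(X,\IZ)$ put $P_v(\gamma)=\int_v\gamma^d$
and
$$L_v=\{w\in x^\perp\mid\rho_w\mbox{ annihilates the polynomial }P_v\}.$$
These are countably many linear subspaces of $x^\perp$. We require $z$ to avoid
the proper ones.

Let $A\subset X_z$ be an irreducible analytic subset of dimension $d$ and class
$v$. The rotations in $\langle x,z\rangle$ act on $H^{2,0}$, $H^{1,1}$,
$H^{0,2}$ of $X_z$ by $e^{-i\theta}$, $1$, $e^{i\theta}$. As only the
$(d,d)$-part of $\gamma^d$ contributes to $\int_A\gamma^d$, they preserve
$P_v$. So $z\in L_v$, which forces $L_v=x^\perp$.

Now any $\gamma\in\kc_{X_z}$ with $q(\gamma)=1$ lies in $x^\perp$ and is
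obtained from $x$ by a rotation in $\langle x,\gamma\rangle$. Hence
$\int_A\gamma^d=P_v(x)$ does not depend on $\gamma$. Taking $\gamma$ K\"ahler
shows that this number is positive. Since $\kc_{X_z}$ is connected, the
assertion follows from (D).\qed

\bigskip

The following is a version of \cite[Prop.\ 5.1]{HI} which remembers the metric.

\begin{proposition}\label{twistor}---
Let $\alpha\in\kc_X$ be very general with $q(\alpha)=1$. There are smooth
proper families $\kx$, $\ky$ of compact hyperk\"ahler manifolds over a disk $S$
with $\kx_0=X$, a birational map $F:\kx\dashrightarrow\ky$ over $S$, and a
K\"ahler form $\omega_Y$ on $Y:=\ky_0$, such that:

i) $F$ is an isomorphism over $S\setminus\{0\}$, and the induced identification
$H^2(Y,\IR)\cong H^2(X,\IR)$ sends $[\omega_Y]$ to $\alpha$.

ii) $F$ restricts to a birational map $g:X\dashrightarrow Y$.

iii) The class $\alpha$ contains a closed positive $(1,1)$-current $T$ with
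$T=g^*\omega_Y$ and $(g^*\omega_Y)^{2n}=(\re\sigma)^{2n}$ on a dense Zariski
open subset of $X$.
\end{proposition}

\prf {\it The two families.} Let $W=\langle x,y,\alpha\rangle$. Choose a disk
$\Delta\subset\Def(X)$ in the conic $Q\cap\IP(W_\IC)$, centred at $0=[x+iy]$,
and let $\kx\to\Delta$ be the restriction of the universal deformation. Put
$$z=y\cos\theta+\alpha\sin\theta,\qquad
\alpha_\theta=-y\sin\theta+\alpha\cos\theta,\qquad t=[x+iz].$$
A proper subspace of $x^\perp=\IR y\oplus H^{1,1}(X,\IR)$ that contains $y$
cannot contain $H^{1,1}(X,\IR)$. So for very general $\alpha$ the plane
$\langle y,\alpha\rangle$ lies in none of the subspaces excluded in Lemma
\ref{general}, and $z$ avoids them for all but countably many $\theta$. Fix
such a $\theta$, so small that $t\in\Delta$ and $\alpha_\theta\in\kc_{\kx_t}$.
Then $\alpha_\theta$ is a K\"ahler class on $\kx_t$.

Its twistor family lives over the same conic. Let $\ky\to\Delta$ be the
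restriction to $\Delta$, and use $\kx_t=\ky_t$ to identify the cohomology of all
fibres of $\kx$ and $\ky$. The bases $x,z,\alpha_\theta$ and $x,y,\alpha$ of $W$
differ by a rotation. Thus, by (B), $Y=\ky_0$ has a symplectic form $\sigma_Y$
of class $x+iy$ and a K\"ahler form $\omega_Y$ of class $\alpha$ with
\begin{equation}\label{MA}
\omega_Y^{2n}=(\re\sigma_Y)^{2n}.
\end{equation}

{\it Proof of i).} The two families have the same period map. By (A) the
identity of $\kx_t$ extends to an isomorphism between them near $t$. Let $R$ be
an irreducible component of the relative cycle space of $\kx\times_\Delta\ky$
that contains the resulting family of graphs. By (C) the image of $R$ in
$\Delta$ is analytic. It contains an open set, so it is $\Delta$. All cycles in
$R$ have the class of the diagonal. They therefore act as the identity on
cohomology and have degree one over both factors.

The cycles for which one of the two projections has a fibre of positive
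dimension form a proper analytic subset $R'\subset R$. Every other cycle in $R$
is finite of degree one over both factors, hence the graph of an isomorphism.
Choose a holomorphic map from a disk $S$ to $R$ that sends $0$ to a point over
$0\in\Delta$ and $S\setminus\{0\}$ into $R\setminus R'$. Pull back $\kx$ and
$\ky$ to $S$, keeping their names. The cycles $\Gamma_s$, $s\in S$, then sweep
out the graph of a birational map $F:\kx\dashrightarrow\ky$ satisfying i).

{\it Proof of ii).} As $\Gamma_0$ has degree one over $X$, it coincides over a
dense Zariski open set $V\subset X$ with the graph of a meromorphic map
$g:X\dashrightarrow Y$ that is holomorphic on $V$. The graph of $F$ has a single
point over each point of $V$. By Zariski's main theorem $F$ is holomorphic near
$V$, and $F|_V=g$. Since the period maps agree, $\sigma$ and $\sigma_Y$ extend
to relative holomorphic two-forms on $\kx$ and $\ky$ that have the same class
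for each $s$. For $s\neq0$ these forms correspond under $F_s$, because their
classes do. Letting $s\to0$ we get $g^*\sigma_Y=\sigma$ on $V$. In particular
$g$ is dominant. As $\Gamma_0$ also has degree one over $Y$, the map $g$ is
birational.

{\it Proof of iii).} The current
$T={\rm pr}_{X*}([\Gamma_0]\wedge{\rm pr}_Y^*\omega_Y)$ is closed and positive,
and it equals $g^*\omega_Y$ on $V$. Its class is $\alpha$, since $\Gamma_0$
acts as the identity. The equality of volume forms is the pull-back of
(\ref{MA}) under $g$.\qed

\bigskip

We can now prove Huybrechts' theorem.

\begin{theorem}\label{main}---
For every birational map $f:X'\dashrightarrow X$ of compact hyperk\"ahler
manifolds there are smooth proper families $\kx$ and $\kx'$ over a
one-dimensional disk $S$, with $\kx_0\cong X$ and $\kx'_0\cong X'$, and a
birational map $\tilde f:\kx'\dashrightarrow\kx$ over $S$ that is an
isomorphism over $S\setminus\{0\}$ and restricts to $f$ on the special fibres.
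\end{theorem}

\prf By Lemma \ref{isometry} the classes $\alpha$ for which $f^*\alpha$ is
K\"ahler form a non-empty open subcone of $\kc_X$. Pick a very general one with
$q(\alpha)=q(f^*\alpha)=1$. By (B) the class $f^*\alpha$ contains a K\"ahler
form $\omega'$ with ${\omega'}^{2n}=(\re f^*\sigma)^{2n}$.

Apply Prop.\ \ref{twistor} to $\alpha$ and put $h=g\circ f:X'\dashrightarrow Y$.
The closed positive current $f^*T$ lies in $[\omega']$, and on a dense Zariski
open set
$$f^*T=h^*\omega_Y,\qquad(h^*\omega_Y)^{2n}=f^*(\re\sigma)^{2n}={\omega'}^{2n}.$$
By Prop.\ \ref{calabi}, $h$ is an isomorphism. Take $\kx'=\ky$, identify its
special fibre with $X'$ by $h$, and let $\tilde f=F^{-1}$. Then
$\tilde f_0=g^{-1}\circ h=f$.\qed

\bigskip

The resulting identification of the cohomology rings is induced by the analytic
cycle $\Gamma_0$ and so respects the Hodge decompositions. This gives:

\begin{corollary}---
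Birational compact hyperk\"ahler manifolds are deformation equivalent, and there
is an isomorphism of their integral cohomology rings that preserves the Hodge
structures.\qed
\end{corollary}

\section{The K\"ahler cone}\label{cone}

Rational curves have played no role so far. They enter only when Prop.\
\ref{twistor} is used to prove \cite[Prop.\ 3.2]{HK}. As in that paper, we find
them in the exceptional divisors of a resolution. The corresponding statement
for the open cone is due to Boucksom \cite{Bo}.

\begin{proposition}---
For a compact hyperk\"ahler manifold $X$ one has
$$\overline\kk_X=\{\alpha\in\overline\kc_X\mid\alpha.C\geq0
\mbox{ for all rational curves }C\subset X\}.$$
\end{proposition}

\prf The inclusion $\subset$ is clear. The right hand side is stable under
adding K\"ahler classes. So it is enough to show that a very general
$\alpha\in\kc_X$ with $q(\alpha)=1$ that is non-negative on all rational curves
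is K\"ahler.

Apply Prop.\ \ref{twistor} and write $\beta=[\omega_Y]$. After shrinking $S$,
resolve $F^{-1}$ by a sequence $\pi':\kz=\kz_m\to\cdots\to\kz_0=\ky$ of blow-ups
in smooth connected centres of codimension at least two lying over $Y$. Let
$\pi:\kz\to\kx$ be the induced morphism and $E_i$ the total transform in $\kz$
of the $i$-th exceptional divisor. By i) there are $c_i\in\IR$ with
$$\pi^*\alpha={\pi'}^*\beta+\sum c_i[E_i].$$

Suppose that some $c_i$ is positive, and take the largest such index $i$. In a
fibre of $\kz_i\to\kz_{i-1}$ choose a line through a point over which
$\kz\to\kz_i$ is an isomorphism. Its strict transform $C\subset\kz$ satisfies
$${\pi'}^*\beta.C=0,\qquad E_j.C=0\ \ (j<i),\qquad E_i.C=-1,\qquad
E_j.C\geq0\ \ (j>i).$$
So $\pi^*\alpha.C\leq-c_i<0$, and $\pi(C)\subset X$ is a rational curve on which
$\alpha$ is negative. This is excluded, hence $-\sum c_iE_i$ is effective.

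Let $Z$ be a K\"ahler resolution of the strict transform of $Y$ in $\kz$, with
its birational morphisms $p:Z\to X$ and $p':Z\to Y$. No $E_i$ contains this
strict transform. Thus ${p'}^*\beta=p^*\alpha+[D]$ for an effective
$\IR$-divisor $D$ on $Z$. The current $p^*T-{p'}^*\omega_Y$ is positive, because
$p^*T$ is positive and agrees with the smooth form ${p'}^*\omega_Y$ outside a
proper analytic subset. Its sum with $[D]$ is positive and exact on a compact
K\"ahler manifold, hence zero. Therefore $D=0$ and ${p'}^*\beta=p^*\alpha$.

In particular ${p'}^*\beta$ is trivial on the fibres of $p$. These are connected
and $\beta$ is K\"ahler, so $p'$ is constant on them. Hence $g$ is holomorphic.
Being birational and \'etale, it is an isomorphism, and $\alpha=g^*\beta$ is a
K\"ahler class.\qed

\end{document}
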